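\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Ed{{\mathcal E}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\red}[1]{\langle #1 \rangle}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The gingerbreadman map]{Almost every orbit of the gingerbreadman map is periodic or hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gingerbreadman map is the area preserving homeomorphism
$(x,y)\mapsto(1-y+|x|,x)$ of the plane. Devaney showed that some of its
zones of instability consist of finitely many islands and a hyperbolic
region. We treat the remaining zones. Each of them contains a set of
positive area with positive Lyapunov exponent, together with islands of
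arbitrarily large period that accumulate on this set. Moreover, almost
every point of the plane either lies in an island or has a positive
exponent. Positivity is obtained by counting the leaves of a measurable
family of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Pictures of area preserving surface maps usually show a chaotic sea
surrounding islands of many sizes. The coexistence problem asks whether,
for a given map, the sea has positive area and a positive Lyapunov
exponent. A more demanding question is whether the sea and the islands
account for almost every point.

The classical examples of coexistence, due to Wojtkowski \cite{Woj81},
Przytycki \cite{Prz82} and Liverani \cite{Liv04}, rely on invariant cone
fields. Further examples are constructed in \cite{BT19,Ber21}. The
standard map has infinitely many islands for a residual set of large
parameters \cite{Dua94}, and positivity of its entropy for large
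parameters is the subject of the recent preprints \cite{OAI26,Sli26}. In
this note, we answer both questions for an explicit map with infinitely
many islands in a bounded region.

The map is
\begin{equation}
F(x,y)=(1-y+|x|,\,x),\qquad (x,y)\in\R^2,
\end{equation}
known as the gingerbreadman map. It is a homeomorphism and preserves area.
An \emph{island} is a nonempty connected open set on which some iterate
$F^n$, $n\geq1$, is the identity. The least such $n$ is its period. The
Lyapunov exponent $\chi(z)=\limsup \frac1n\log\|DF^n(z)\|$ is defined for
almost every $z$.

Devaney \cite{Dev84} proved that infinitely many invariant polygons divide
the plane into annular zones of instability. He also proved that some of
these zones contain only finitely many islands, outside of which $F$ is
hyperbolic (see also \cite{ADE97}). We number the zones $Z_0,Z_1,\dots$;
they are defined precisely before Lemma \ref{lem:return}. The zone $Z_0$
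is the gingerbreadman itself, and the zones of even index are those with
finitely many islands. As far as we know, the exponent of typical points
in the zones of odd index has not been determined. Our result is the
following.

\begin{thm}\label{main_thm}
Almost every point of $\R^2$ either lies in an island of $F$ or satisfies
$\chi>0$. Moreover, for every odd $k$, the zone $Z_k$ contains a hyperbolic
periodic point, each neighborhood of which contains both a subset of
$\{\chi>0\}$ of positive area and islands of arbitrarily large period.
\end{thm}

By Pesin's formula for maps with singularities \cite[Part III]{KS86}, it
follows that area has positive entropy in every zone.

\smallskip

Here is an outline of the proof. After inducing, the dynamics in any odd
zone becomes a map $\Theta$ of a triangle, which factors as
$\Theta=\rho\iota$ with $\rho^3=\iota^2=\id$. The orbits of $\rho$ are
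the vertices of a graph whose edges are given by $\iota$, and $\Theta$
walks along the contour of this graph. A walk into a finite subtree comes
back, and everything it did to tangent vectors is undone. Finite trees
therefore give islands. On the other hand, tangent vectors are expanded
along paths that never backtrack.

The average degree of the graph is exactly $2$, while one tenth of its
vertices are isolated. This deficit must be compensated by branching in
infinite components, which produces a set of positive area with $\chi>0$.
Such arguments are familiar for measured equivalence relations
\cite{Ada90,Gab00} and unimodular random graphs \cite{AL07}. The count
says nothing about infinite trees with a single end. To exclude them, we
show that a small segment carried along an infinite path always reaches a
region where the graph contains long parabolic chains, which spread it
over the whole triangle. This use of shearing is in the spirit of the
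work of Burton and Easton on linked twist maps \cite{BE80}.

\begin{rem}\label{rem:standard}
The proof applies equally to the piecewise linear standard map whose kick
is the tent function with mean zero and slopes $\pm1$ (see Remark
\ref{rem:kick}). For this map, Wojtkowski \cite{Woj81} found an invariant
domain with nonzero exponents, which was shown to be ergodic in
\cite[Theorem 14.8]{LW95}. That domain corresponds to the even zones, and
our theorem describes its complement. We do not prove that the set
$\{\chi>0\}$ is a single ergodic component in an odd zone.
\end{rem}

\section{Abstract tools}

Let $X$ be a metric space with a Borel probability measure $m$. Let $\rho$
and $\iota$ be homeomorphisms of $X$ preserving $m$, with
$\rho^3=\iota^2=\id$. We assume that $\rho$ has no fixed point, and that
the set $J$ of fixed points of $\iota$ is open. Put $\Theta=\rho\iota$.

A \emph{vertex} is an orbit of $\rho$. We view a point $x\notin J$ as an
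oriented edge from the vertex of $x$ to the vertex of $\iota x$. A
\emph{path} is a finite or infinite sequence of points $x_j\notin J$ with
$x_{j+1}\in\{\rho\iota x_j,\rho^2\iota x_j\}$; thus paths do not
backtrack. A point is \emph{live} if an infinite path starts with it, and
\emph{dead} otherwise. In particular, the points of $J$ are dead. The
\emph{core} is the $\iota$-invariant set
\[
K=\{x : x\text{ and }\iota x\text{ are live}\},
\]
and a \emph{core vertex} is a vertex that meets $K$.

If $x\in K$, then one of $\rho x,\rho^2x$ is live, since $\iota x$ is.
Any live $y\in\{\rho x,\rho^2x\}$ belongs to $K$, since a path can begin
with $\iota y,x$. Hence \emph{a core vertex contains at least two points
of $K$, and its remaining point, if any, is dead}.

The first lemma is a measured version of Euler's formula for graphs.

\begin{lem}\label{lem:count}
We have $m(K)\geq 1-3m(J)+2m(J\cap\rho J\cap\rho^2J)$.
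\end{lem}

\begin{proof}
For $A\subset X$, put $V(A)=A\cup\rho A\cup\rho^2A$ and
$e(A)=3m(A)-2m(V(A))$. The right hand side in the lemma is $e(K_0)$, where
$K_0=X\setminus J$. We remove leaves repeatedly, by setting
\[
L_n=K_n\setminus(\rho K_n\cup\rho^2K_n),\qquad
K_{n+1}=K_n\setminus(L_n\cup\iota L_n).
\]
Then $m(K_{n+1})\geq m(K_n)-2m(L_n)$. Moreover
$V(K_{n+1})\subset V(K_n)\setminus V(L_n)$ and $m(V(L_n))=3m(L_n)$.
Therefore $e(K_{n+1})\geq e(K_n)$.

Let $K_\infty=\bigcap K_n$. As vertices are finite, we have
$V(K_\infty)=\bigcap V(K_n)$, so $e(K_\infty)\geq e(K_0)$. The set
$K_\infty$ is $\iota$-invariant, and no vertex meets it in exactly one
point. Its points are therefore live, and $K_\infty\subset K$. Finally,
$e(K_\infty)\leq m(K_\infty)$.
\end{proof}

\begin{lem}\label{lem:detour}
If $x$ is dead, there is $N\geq1$ such that $\Theta^N=\rho$ near $x$. The
set $\{x,\Theta x,\dots,\Theta^{N-1}x\}$ is the union of $\{x\}$ and of
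the vertices reached by paths starting with $x$. It is disjoint from $K$.
\end{lem}

\begin{proof}
By K\"onig's lemma, the paths starting with $x$ have bounded length. We
argue by induction on their maximal length. If $x\in J$, take $N=1$.
Otherwise, the induction hypothesis applies to $\rho\iota x=\Theta x$ and
to $\rho^2\iota x$, and gives integers $N_1,N_2$. Near $x$,
\[
\Theta^{N_1+N_2+2}=(\rho\iota)\circ\rho\circ\rho\circ(\rho\iota)=\rho.
\]
The points visited are $x$, those of the two excursions, and $\iota x$.
This proves the first two claims. A path starting with $x$ cannot reach a
core vertex, since one of the two live points of that vertex would extend
it to an infinite path. This proves the last claim.
\end{proof}

\begin{cor}\label{cor:contour}
The following properties hold.
\begin{enumerate}
\item If the three points of a vertex are dead, some iterate of $\Theta$
is the identity near each of them.
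\item For $x\in K$, the first return $\Theta_Kx$ of $x$ to $K$ is
$\rho^j\iota x$ for some $j\in\{1,2\}$. The corresponding iterate of
$\Theta$ coincides with $\rho^j\iota$ near $x$.
\item If the orbit of $x$ under the group generated by $\rho$ and $\iota$
meets $K$, then so does its orbit under $\Theta$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lem:detour} three times. For (2), either
$\rho\iota x\in K$, or $\rho\iota x$ is dead and $\rho^2\iota x\in K$. In
the second case, apply the lemma to $\rho\iota x$.

For (3), let $y$ be a dead point of a core vertex. Then
$\iota\rho^{-1}y\in K$ and $y=\Theta(\iota\rho^{-1}y)$. By the lemma, the
$\Theta$-orbit of $y$ contains all the vertices reached by paths starting
with $y$. A vertex that is connected to the core, but is not a core
vertex, is of this form: consider a shortest path to it from the set of
core vertices.
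\end{proof}

\section{Proof of the main theorem}

We exchange the two coordinates, so that $F$ sends $(x_0,x_1)$ to
$(x_1,x_2)$, where
\begin{equation}\label{eq:rec}
x_{n+1}+x_{n-1}=1+|x_n|.
\end{equation}
Until Lemma \ref{lem:triangle} inclusive, we ignore the countably many
lines on which some inequality used along an orbit becomes an equality.

For $t\in\R$, let $\red t\in(-1,1)$ be such that $t-\red t\in2\Z$. We say
that $t$ is \emph{of even type} if $t-\red t\in4\Z$, and \emph{of odd
type} otherwise. For $|p|<1$ and $\eta\in\R$, write $q=p+\eta$ and define
\begin{equation}\label{eq:T}
T(p,\eta)=
\begin{cases}
(\red q,\ \eta+\red q) & q\text{ of even type},\\
(\red\eta,\ \eta-\red q+\red\eta) & q\text{ and }\eta\text{ of odd type},\\
(-p,\ \eta-\red q-\red\eta-p) & q\text{ of odd type, }\eta\text{ of even type}.
\end{cases}
\end{equation}
This map commutes with $(p,\eta)\mapsto(p,\eta+4)$. Consider the polygons
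\begin{align*}
W_0&=\{|p|<1,\ \min(p,0)-1<\eta<\max(p,0)+1\},\\
W_1&=\{|p|<1,\ \max(p,0)+1<\eta<\min(p,0)+3\},
\end{align*}
and $W_{k+2}=W_k+(0,4)$. Let $\Phi(p,\eta)=(1-p,-1-\eta)$. The sets
$\Phi(W_k)$, $k\geq0$, tile the half-strip
\[
S=\{0<x_0<2,\ x_1<\max(0,x_0-1)\}.
\]
The zone $Z_k$ is the union of the $F$-orbits that meet $\Phi(W_k)$. With
this convention, the hexagonal islands whose orbits avoid $S$ belong to
no zone.

\begin{lem}\label{lem:return}
The orbit of $\Phi(p,\eta)\in S$ first returns to $S$ at the point
$\Phi(T(p,\eta))$. The return time is locally constant, and bounded on
each $\Phi(W_k)$. Almost every orbit that avoids $S$ lies in islands.
\end{lem}

\begin{proof}
A visit to $S$ at time $n$ requires $0<x_n<2$ and $x_{n+1}<x_n$. This
rules out intermediate visits in the computations below.

Suppose first that $(x_0,x_1)=(-a,-b)$ with $a,b>0$, and put $t=a+b$. Then
\[
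x_2=1+t,\quad x_3=2+t+b,\quad x_4=2+b,\quad x_5=1-t.
\]
If $t<1$, then $x_6=-t-b$. If $t>1$, then $x_6=a-2$. If $a>2$, then
\[
x_7=t+a-2,\quad x_8=1+t,\quad x_9=4-a,\quad x_{10}=|4-a|-t.
\]
We obtain four rules for a pair of consecutive negative terms.
\begin{itemize}
\item[(N1)] If $t<1$, the orbit enters $S$ at $(1-t,-t-b)$.
\item[(N2)] If $t>1$ and $a<2$, it reaches the negative pair with
parameters $(t-1,t+1-a)$ in place of $(a,t)$.
\item[(N3)] If $2<a<4$, it enters $S$ at $\Phi(a-3,t+a-5)$.
\item[(N4)] If $a>4$, it reaches the negative pair with parameters
$(a-4,t)$.
\end{itemize}

Now let $(x_0,x_1)=\Phi(p,\eta)\in S$. If $\eta<-1$, then $q$ and $\eta$
are of odd type, and $(x_1,x_2)=\Phi(\eta+2,\eta-p)$, in agreement with
\eqref{eq:T}. If $\eta>-1$, then $x_1<0$ and $x_2=1+q$. When $q<-1$, rule
(N1) applies to $(x_1,x_2)$ with $t=-p$ and $b=-1-q$. It gives
$\Phi(-p,-2-p-q)$, which is the third case of \eqref{eq:T}. When $q>-1$,
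\[
x_3=q+\eta+3,\quad x_4=\eta+3,\quad x_5=1-q,\quad x_6=|1-q|-\eta-2.
\]
For $q<1$, we get $(x_5,x_6)=\Phi(q,\eta+q)$. For $q>1$, we get a negative
pair with $a=q-1$ and $t=\eta+2$. From now on, we use (N4) to reduce $a$
modulo $4$ at each stage.

If $q$ is of even type, then $a=\red q+3$, and (N3) gives the first case
of \eqref{eq:T}. Otherwise $a=\red q+1$, and (N2) leads to
$a\equiv\eta+1$ and $t=\eta+2-\red q>3$. If $\eta$ is of odd type, then
$a=\red\eta+3$, and (N3) gives the second case. If $\eta$ is of even type,
then $a=\red\eta+1$, and (N2) leads to $a\equiv\eta+1-\red q\equiv3-p$ and
$t=\eta+2-\red q-\red\eta$. Then (N3) gives the third case. This proves
the first two claims.

Consider finally an orbit avoiding $S$. If all its terms are positive,
then \eqref{eq:rec} is affine of period $6$, and the orbit lies in an
island. Otherwise, we may assume that $x_1<0$. The orbit then contains two
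consecutive negative terms. Indeed, if $x_0,x_2>0$, then $x_0>2$, and
\eqref{eq:rec} gives $x_{-3}=2-x_0<0$ and $x_{-4}=-2-x_2<0$. Only (N2) and
(N4) can apply from there on. Let $1+z_n$ be the value of $a$ at the
$n$-th use of (N2). Then $|z_n|<1$ and $z_{n+2}\equiv z_{n+1}-z_n$ modulo
$4$, so this congruence is an equality. Hence $(z_n)$ has period $6$ and
sum zero over a period, and $(a,t)$ is periodic. The same holds for
nearby orbits.
\end{proof}

\begin{rem}\label{rem:kick}
Put $g(w)=\red w$ if $w$ is of even type, and $g(w)=-\red w$ otherwise.
Then \eqref{eq:T} is also the first return map to the strip $|w|<1$ of
\[
(w,\eta)\mapsto(w+\eta,\ \eta+g(w+\eta)),\qquad w\in\R/4\Z.
\]
Orbits avoiding the strip obey $z_{n+2}=z_{n+1}-z_n$ with
$z_n=\red{w_n}$, and lie in islands. This is the map of Remark
\ref{rem:standard}.
\end{rem}

The next lemma is essentially contained in \cite{Dev84,Woj81}. We include
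the short proof.

\begin{lem}\label{lem:even}
The map $T$ is a bijection of $W_0$, with a positive exponent almost
everywhere.
\end{lem}

\begin{proof}
By \eqref{eq:T}, the first return of $T$ to the square
$(-1,1)^2\subset W_0$ is
\[
(p,\eta)\mapsto
\begin{cases}
(p+\eta,\ p+2\eta) & \text{if }|p+\eta|<1,\ |p+2\eta|<1,\\
(p+2\eta\mp2,\ \eta) & \text{if }|p+\eta|<1,\ \pm(p+2\eta)>1,\\
-(p,\ \eta+2p\mp2) & \text{if }\pm(p+\eta)>1.
\end{cases}
\]
The return time is $2$ in the second case and $1$ in the others. The
intermediate points of the second case fill the rest of $W_0$. The images
of the three cases are the subsets $\{|\eta-2p|<1\}$, $\{|\eta-p|>1\}$ and
$\{|\eta-p|<1<|\eta-2p|\}$ of the square, and they tile it.

Up to sign, the derivatives have nonnegative entries. They do not
decrease the $\ell^1$ norm in the positive quadrant, and the first one at
least doubles it. Along a run of the second case, $\eta$ is constant and
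$p$ drifts by $2(1-|\eta|)$ at each step. Along a run of the third case,
$|p|$ is constant and $\operatorname{sign}(p)\eta$ drifts by $2(1-|p|)$.
These runs are thus finite, and the second case is never followed by the
third. Hence the first case occurs infinitely often, and therefore with
positive frequency along almost every orbit.
\end{proof}

We turn to $W_1$. Let $\Delta$ be the triangle of triples
$(\alpha,\beta,\gamma)$ of positive numbers with sum $1$, and let $m$ be
its normalized area. Define $\rho(\alpha,\beta,\gamma)=(\gamma,\alpha,\beta)$,
\begin{equation}\label{eq:iota}
\iota(\alpha,\beta,\gamma)=
\begin{cases}
(\gamma-2\beta,\ \alpha+2\beta,\ \beta) & \text{if }\gamma>2\beta,\\
(\beta-2\gamma,\ \gamma,\ \alpha+2\gamma) & \text{if }\beta>2\gamma,\\
(\alpha,\beta,\gamma) & \text{otherwise,}
\end{cases}
\end{equation}
and $\Theta=\rho\iota$. The first two branches of $\iota$ are inverse to
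each other.

\begin{lem}\label{lem:triangle}
The map $T$ is a bijection of $W_1$. There are two triangles in $W_1$,
exchanged by an affine involution commuting with $T$, with the following
properties. Modulo this involution, the first return map to their union is
affinely conjugate to $\Theta$, with return time at most $3$. Orbits that
avoid them have a neighborhood on which $T^6=\id$.
\end{lem}

\begin{proof}
Put $y=\eta-2$. Then $W_1$ is the hexagon $\{|p|,|y|,|y-p|<1\}$, and
\[
T(p,y)=
\begin{cases}
(y,\ y-p) & \text{if }|p+y|<1,\\
(p+y\mp2,\ p+2y\mp2) & \text{if }\pm(p+y)>1.
\end{cases}
\]
The first formula defines a linear map $R$ of order $6$ preserving $W_1$.
The second one maps the triangle $D_\pm=W_1\cap\{\pm(p+y)>1\}$ onto
$R(D_\mp)$. Thus $T$ is a bijection, and it commutes with $-\id$.

Parametrize $D_-$ by $(p,y)=(\alpha-1,\gamma-1)$. The image of this point
is $(1-\beta,\gamma-\beta)$. It lies in $D_+$ if $\gamma>2\beta$, and then
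its opposite has parameters $(\beta,\gamma-2\beta,\alpha+2\beta)$.
Otherwise, the next image is $(\gamma-\beta,\gamma-1)$. It lies in $D_-$
if $\beta>2\gamma$, with parameters $(\alpha+2\gamma,\beta-2\gamma,\gamma)$.
Otherwise, the next image is $(\gamma-1,\beta-1)\in D_-$, with parameters
$(\gamma,\alpha,\beta)$. These are the three branches of $\Theta$.
\end{proof}

We apply Section 2 to the set $X\subset\Delta$ of triples that are
linearly independent over $\Q$. It is dense, has full measure, and is
invariant under $\rho$ and $\iota$. The iterates of $\Theta$ are affine
near each point of $X$. Hence the local identities of Section 2 hold on
neighborhoods in $\Delta$.

It is convenient to forget the order of the coordinates. To
$(\alpha,\beta,\gamma)\notin J$, associate
\[
a=\min(\beta,\gamma),\qquad b=\alpha,\qquad c=\max(\beta,\gamma)-2a.
\]
This identifies each of the two triangles of $\Delta\setminus J$ with
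\[
\Ed=\{(a,b,c): a,b,c>0,\ 3a+b+c=1\}.
\]
By \eqref{eq:iota}, the edge $(a,b,c)$ goes from the unordered triple
$\{a,b,c+2a\}$ to the unordered triple $\{a,b+2a,c\}$. In words, it keeps
$a$ fixed and transfers $2a$ between the two other coordinates. The edges
that can follow it in a path are those among
\begin{equation}\label{eq:succ}
\begin{aligned}
f_1(a,b,c)&=(a,\ b+2a,\ c-2a), & f_2(a,b,c)&=(c,\ b+2a,\ a-2c),\\
f_3(a,b,c)&=(c,\ a,\ b+2a-2c), & f_4(a,b,c)&=(b+2a,\ a,\ c-2b-4a)
\end{aligned}
\end{equation}
that belong to $\Ed$. We use these formulas to define paths starting at
any point of $\Ed$. For the edge of a point of $X$, they are exactly the
projections of the paths of Section 2.

Consider the cone of tangent vectors with
$(\delta a,\delta c)=\pm(-\xi,\zeta)$ and $\zeta\geq2\xi\geq0$. The
derivatives of $f_1,\dots,f_4$ send $(\xi,\zeta)$ respectively to
\begin{equation}\label{eq:cone}
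(\xi,\zeta+2\xi),\qquad(\zeta,\xi+2\zeta),\qquad(\zeta,3\zeta-\xi),
\qquad(\zeta-\xi,3\zeta-2\xi).
\end{equation}
They preserve the cone and do not decrease $\zeta$, and the last three at
least double $\zeta$. An infinite path uses one of these three maps
infinitely often, since $f_1$ fixes $a$ and decreases $c$ by $2a$.

\begin{lem}\label{lem:core}
We have $m(K)\geq1/5$, and $\Theta$ has a positive exponent at almost every
point of $K$.
\end{lem}

\begin{proof}
Each of the triangles $\{\gamma>2\beta\}$ and $\{\beta>2\gamma\}$ has
measure $1/3$, so $m(J)=1/3$. The set $J\cap\rho J\cap\rho^2J$ is the
hexagon whose vertices are the permutations of $(2,1,1)/4$ and
$(2,2,1)/5$. It consists of six triangles, each of measure
\[
\frac1{60}\left|\det\begin{pmatrix}1&1&1\\2&1&1\\2&2&1\end{pmatrix}\right|
=\frac1{60}.
\]
Lemma \ref{lem:count} gives $m(K)\geq1-1+2/10$.

By Corollary \ref{cor:contour}(2), the orbits of $\Theta_K$ are paths, and
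the derivatives along them are the products of the derivatives of the maps
\eqref{eq:succ}. The map $\Theta_K$ preserves $m|_K$, and each orbit uses
$f_2,f_3,f_4$ infinitely often. By Birkhoff's theorem, almost every orbit
uses them with positive frequency. By \eqref{eq:cone}, the exponent of
$\Theta_K$ is positive. The return time to $K$ is integrable by Kac's
formula, so the exponent of $\Theta$ is positive too.
\end{proof}

It remains to deal with infinite paths that are not connected to the core.
We first find many infinite paths issuing from triples with a very small
coordinate. Below, $|E|$ denotes the length of a set $E\subset\R$.

\begin{lem}\label{lem:teeth}
There are $\epsilon_0>0$, a compact set $E\subset(2/3,1)$ with $|E|>0$, and
a function $s:E\to\R$ with Lipschitz constant at most $1/\epsilon_0$, with
the following property. For $e\in E$ and $0<\epsilon<\epsilon_0$, put
$u=e+s(e)\epsilon$. Then an infinite path issues from the triple
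$\{\epsilon,u,1-\epsilon-u\}$, and its first edge has $a\neq\epsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:core} and Oseledets' theorem, almost every $x\in K$ has
a direction that is contracted exponentially by $\Theta^n$ and expanded
exponentially by $\Theta^{-n}$. By the Borel-Cantelli lemma, the distance
from $\Theta^nx$ to $\partial\Delta$ and to the two discontinuity lines
exceeds $n^{-2}$ for large $n$. Hence there is a closed segment
$\sigma(x)$, centered at $x$ and in the contracted direction, all of whose
points follow the same branches of $\Theta$ as $x$ forever.

This has two consequences. Every point of $\sigma(x)$ starts an infinite
path, given by the same maps $f_i$ as the $\Theta_K$-orbit of $x$. Also,
two such segments that meet are collinear, because a sequence of matrices
of determinant $1$ cannot contract two different directions to zero.

We view these segments in $\Ed$, and denote by $\sigma'(x)$ the closed
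middle half of $\sigma(x)$. Let $h_n$ be the composition of the maps $f_i$
along the path from $\Theta_K^{-n}x$ to $x$. The length of
$h_n^{-1}\sigma'(x)$ tends to infinity, so there is a first $n\geq1$ for
which this segment is not contained in $\Ed$. The coordinates $a$ and $c$
are positive on it, since they are coordinates of the initial triple of an
edge in $h_{n-1}^{-1}\sigma'(x)\subset\Ed$. Therefore $b$ vanishes at some
point $z$ of it. Its points with $b>0$ start infinite paths. If
$w=h_n^{-1}x$, the longer segment $h_n^{-1}\sigma(x)$ contains both $w$
and $2z-w$.

Restrict $x$ to a subset of positive measure, contained in one triangle of
$\Delta\setminus J$, on which $n$ and $h_n$ are constant and
$b(w)>\epsilon_0$ for some $\epsilon_0>0$. In the coordinates $b$ and
$u=c+2a$, each segment $h_n^{-1}\sigma(x)$ then contains a graph
\[
u=e+s\,b,\qquad |b|\leq\epsilon_0.
\]
At $b=0$, we have $3a+c=1$ and $e=1-a$, so $e\in(2/3,1)$. Any two of these
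graphs are equal or disjoint. Hence $s$ is a function of $e$, and
$|s(e)-s(e')|\leq|e-e'|/\epsilon_0$.

The points $w$ form a set of positive area. They lie in the image of the
set of intercepts $e$, times $[0,1]$, under the Lipschitz map
$(e,b)\mapsto(b,e+s(e)b)$. The set of intercepts, which is analytic and
hence measurable, therefore has positive length. Let $E$ be a compact
subset of it of positive length. The edge with $b=\epsilon$ and
$u=e+s(e)\epsilon$ issues from $\{\epsilon,u,1-\epsilon-u\}$ and has
$a=1-\epsilon-u$. Decreasing $\epsilon_0$ ensures that $a>\epsilon$.
\end{proof}

Let $H\subset\Ed$ be the Borel set of edges whose connected component, in
the graph of unordered triples, contains a bi-infinite path. If the edge
of $x\in X\setminus J$ belongs to $H$, then the orbit of $x$ under $\rho$
and $\iota$ meets $K$.

\begin{lem}\label{lem:density}
There is $\kappa>0$ with the following property. If $w\in\Ed$ starts an
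infinite path, then the line $\{a=a(w)\}$ contains arbitrarily short
intervals with endpoint $w$ in which $H$ has relative length at least
$\kappa$.
\end{lem}

\begin{proof}
Let $I\subset\Ed$ be a short closed interval of this line, centered at $w$.
Let $g_n$ be the composition of the first $n$ maps $f_i$ along the path.
The direction of $I$ lies in the cone, so the length of $g_nI$ tends to
infinity by \eqref{eq:cone}. Take the first $n$ such that
$g_nI\not\subset\Ed$. By \eqref{eq:succ}, the coordinates $a$ and $b$ are
positive on $g_nI$. Thus $c$ vanishes at $g_nz$ for some $z\in I$, and
$g_n$ maps $[w,z)$ affinely onto a segment
\[
c=\epsilon,\qquad a=u_0+s_0\epsilon,\qquad0<\epsilon\leq\epsilon_1.
\]
Here $\epsilon_1<1$ and $0<u_0<1/3$, and the cone condition gives
$|s_0|\leq1/2$. It suffices to show that these edges belong to $H$ for a
set of $\epsilon$ of length at least $\kappa\epsilon_1$.

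The edge with parameter $\epsilon$ ends at the triple
$\{\epsilon,u,1-\epsilon-u\}$ with $u=u_0+s_0\epsilon$. Edges that keep
$\epsilon$ fixed join it to all the triples
\begin{equation}\label{eq:chain}
\{\epsilon,\ u+2k\epsilon,\ 1-\epsilon-u-2k\epsilon\},\qquad k\geq1,
\end{equation}
that have positive coordinates. If two triples of this chain are of the
form given by Lemma \ref{lem:teeth}, their two infinite paths and the part
of the chain between them form a bi-infinite path. The edge then belongs
to $H$.

Fix $\epsilon_*\leq\min(\epsilon_0/2,\,|E|/40)$ with
$\epsilon_*(1+\sup|s|)\leq1$, and let
$\epsilon_2=\min(\epsilon_1,\epsilon_*)$. For an integer
$k\in[1/\epsilon_2,2/\epsilon_2]$ and for $e\in E$, put
\[
\psi_k(e)=\frac{e-u_0}{2k+s_0-s(e)}\in(0,\epsilon_2).
\]
For $\epsilon=\psi_k(e)$, we have $u+2k\epsilon=e+s(e)\epsilon$, so the
$k$-th triple in \eqref{eq:chain} is of the required form. If also
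$\epsilon'=\psi_k(e')$, then
\[
e-e'+(s(e)-s(e'))\epsilon=(2k+s_0-s(e'))(\epsilon-\epsilon').
\]
This gives $|e-e'|/2\leq5|\epsilon-\epsilon'|/\epsilon_2$, and hence
$|\psi_k(E)|\geq\epsilon_2|E|/10$.

Let $N(\epsilon)$ be the number of such $k$ with $\epsilon\in\psi_k(E)$.
There are between $1/(2\epsilon_2)$ and $2/\epsilon_2$ possible values of
$k$. Therefore
\[
\frac{|E|}{20}\leq\int_0^{\epsilon_2}N(\epsilon)\,{\rm d}\epsilon
\leq\epsilon_2+\frac2{\epsilon_2}\,|\{N\geq2\}|.
\]
It follows that $|\{N\geq2\}|\geq\epsilon_2|E|/80$. As
$\epsilon_2\geq\epsilon_*\epsilon_1$, we may take
$\kappa=\epsilon_*|E|/80$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By Lemmas \ref{lem:return}, \ref{lem:even} and \ref{lem:triangle}, the
zones are invariant, almost every point outside them lies in an island,
and $\chi>0$ almost everywhere in the even zones. In an odd zone, almost
every orbit lies in islands or is described by $\Theta$, with bounded and
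locally constant return times. Positive exponents, islands and hyperbolic
periodic points of $\Theta$ give the same objects for $F$, and periods do
not decrease in this correspondence. It is thus enough to prove the
theorem for $\Theta$.

Let $B\subset\Ed$ be the set of edges that start an infinite path but do
not belong to $H$. By Lemma \ref{lem:density}, $B$ has no density point on
any line $\{a=\text{constant}\}$. By the theorems of Lebesgue and Fubini,
$B$ has zero area. Hence almost every $x\in X$ satisfies one of two
alternatives. Either the three points of its vertex are dead, and $x$ lies
in an island by Corollary \ref{cor:contour}(1). Or its orbit under $\rho$
and $\iota$ meets $K$, and its exponent is positive by Corollary
\ref{cor:contour}(3) and Lemma \ref{lem:core}. This proves the first
assertion.

For the second one, consider $x_*=(1,1,3)/5$. It is a hyperbolic fixed
point of $\Theta$, with eigenvalues $\lambda^{\pm1}$, where
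$\lambda=(-3+\sqrt5)/2=-0.381\ldots$ Its edge $(1,1,1)/5$ is fixed by
$f_3$. All the points of a short stable segment of this fixed point start
infinite paths, and this segment is transverse to the lines
$\{a=\text{constant}\}$. By Lemma \ref{lem:density} and Fubini's theorem,
$H$ has positive area in every neighborhood of $(1,1,1)/5$. So the set of
points with positive exponent has positive area in every neighborhood of
$x_*$.

We finally construct the islands. For a large integer $M$, put
\[
t_n=\frac15-\frac{\lambda^n+\lambda^{M-n}}4,\qquad0\leq n\leq M,
\]
so that $t_{n-1}+3t_n+t_{n+1}=1$. For $M$ large enough,
\[
5t_0,\,5t_M\in(-0.3,-0.2),\qquad5t_1,\,5t_{M-1}\in(1.4,1.5),
\]
and $5t_n\in(0.8,1.1)$ for $2\leq n\leq M-2$. For $1\leq n\leq M-2$, let
\[
y_n=(t_n,\,t_{n+1},\,r_n)\in\Delta,\qquad
r_n=2t_{n+1}+t_{n+2}=2t_n+t_{n-1}.
\]
For $n<M-2$, we have $r_n>2t_{n+1}$, so $y_n\notin J$ and
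$\rho\iota y_n=y_{n+1}$. The ratios
\[
\frac{t_n}{t_{n+1}},\qquad
\frac{r_{M-2}}{t_{M-1}}=2+\frac{t_M}{t_{M-1}},\qquad
\frac{r_1}{t_1}=2+\frac{t_0}{t_1}
\]
all lie in $(1/2,2)$. This means that every $\rho y_n$, as well as
$y_{M-2}$ and $\rho^2y_1$, belongs to $J$.

These are finitely many strict inequalities. They still hold if $y_1$ is
replaced by a nearby point of $X$, and the $y_n$ by its iterates. The
longest path starting with $y_1$ is then $y_1,\dots,y_{M-3}$, so the three
points of the vertex of $y_1$ are dead. By Corollary \ref{cor:contour}(1),
the orbit of $y_1$ lies in islands. Its period is at least $M-2$, since
$y_{M-2}$ is its first point in $J$. As $M\to\infty$, the point
$y_{\lfloor M/2\rfloor}$ tends to $x_*$. Every neighborhood of $x_*$
therefore contains islands of arbitrarily large period.
\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[Ada90]{Ada90}
S.~Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory
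Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[ADE97]{ADE97}
D.~Aharonov, R.~L. Devaney and U.~Elias, \emph{The dynamics of a piecewise
linear map and its smooth approximation}, Internat. J. Bifur. Chaos
\textbf{7} (1997), 351--372.

\bibitem[AL07]{AL07}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks},
Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[BE80]{BE80}
R.~Burton and R.~W. Easton, \emph{Ergodicity of linked twist maps}, in
Global theory of dynamical systems, Lecture Notes in Math. 819, Springer,
1980, 35--49.

\bibitem[Ber21]{Ber21}
P.~Berger, \emph{Coexistence of chaotic and elliptic behaviors among
analytic, symplectic diffeomorphisms of any surface}, arXiv:2105.08354.

\bibitem[BT19]{BT19}
P.~Berger and D.~Turaev, \emph{On Herman's positive entropy conjecture},
Adv. Math. \textbf{349} (2019), 1234--1288.

\bibitem[Dev84]{Dev84}
R.~L. Devaney, \emph{A piecewise linear model for the zones of instability
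of an area-preserving map}, Physica D \textbf{10} (1984), 387--393.

\bibitem[Dua94]{Dua94}
P.~Duarte, \emph{Plenty of elliptic islands for the standard family of area
preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{11} (1994), 359--409.

\bibitem[Gab00]{Gab00}
D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes},
Invent. Math. \textbf{139} (2000), 41--98.

\bibitem[KS86]{KS86}
A.~Katok and J.-M. Strelcyn, with F.~Ledrappier and F.~Przytycki,
\emph{Invariant manifolds, entropy and billiards; smooth maps with
singularities}, Lecture Notes in Math. 1222, Springer, 1986.

\bibitem[Liv04]{Liv04}
C.~Liverani, \emph{Birth of an elliptic island in a chaotic sea}, Math.
Phys. Electron. J. \textbf{10} (2004), Paper 1.

\bibitem[LW95]{LW95}
C.~Liverani and M.~P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems},
Dynamics Reported \textbf{4} (1995), 130--202.

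\bibitem[OAI26]{OAI26}
OpenAI, \emph{Positive metric entropy for the standard map at large
parameters}, preprint, 2026, github.com/openai/math.

\bibitem[Prz82]{Prz82}
F.~Przytycki, \emph{Examples of conservative diffeomorphisms of the
two-dimensional torus with coexistence of elliptic and stochastic
behaviour}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 439--463.

\bibitem[Sli26]{Sli26}
S.~Slijep\v{c}evi\'{c}, \emph{Positivity of metric entropy of the standard
map at large parameters}, arXiv:2611.09361.

\bibitem[Woj81]{Woj81}
M.~Wojtkowski, \emph{A model problem with the coexistence of stochastic and
integrable behaviour}, Comm. Math. Phys. \textbf{80} (1981), 453--464.

\end{thebibliography}

\end{document}
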